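# A One-Pass Proof of the Shape Theorem for Rate Distortion of Individual Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vereshchagin and Vitányi determined, to within $O(\sqrt{n\log n})$, which curves occur as the canonical rate-distortion function of an $n$-bit string, for every distortion family with a polynomial covering property. Their proof maintains a chain of distortion balls against an enumeration of forbidden sets, and bounds how often each ball has to be replaced. We prove the same theorem by choosing each ball once. A ball that is allowed complexity $k$ is computed from the first $k$ bits of the halting probability and a short list of parameters. The programs not revealed by these bits have so little weight that they cannot spoil the choice. The analysis consists of Kraft's inequality and the pigeonhole principle.

## I. Introduction

In lossy compression a source word $x$ is replaced by a destination word, which identifies $x$ only as a member of some set, a distortion ball. The Kolmogorov complexity of the ball measures the rate, and its cardinality measures the loss. The trade-off between the two is the canonical rate-distortion function of $x$. The shape theorem of Vereshchagin and Vitányi [1, Theorem 1] says that this function obeys a few evident constraints, and that every curve obeying them is approximately realized by some $x$. We give a short proof of this theorem. Appendix A contains the one fact we need about the halting probability, and Appendix B contains the proof.

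### A. Related Work

The case in which all finite sets are admitted as balls was settled in [2]. The general case is harder, since one can no longer assemble a ball from whichever strings happen to be convenient.

The proof in [1] enumerates the forbidden sets, namely those too simple for their size. Meanwhile it maintains a chain of candidate balls whose intersections must retain enough uncovered strings. Whenever this invariant fails, part of the chain is rebuilt. A ball is finally described by the number of times it was replaced, and this number is bounded by an induction that distinguishes three types of replacement. The later expositions [3, Section 6.2] and [4, Chapter 14] are shorter but also rebuild the chain and count replacements. We know of no earlier proof that avoids this. The theorem is applied in [5], and a recent companion problem is studied in [6].

We keep from [1] the grid of about $\sqrt{n/\log n}$ cardinalities, the pigeonhole step from one ball to the next, and the easy half of the theorem (Lemma 1 and Item (i) below).

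Our other tool is also old. Chaitin [7] showed that $k$ bits of the halting probability $\Omega$ reveal all halting programs except for a remainder of weight at most $2^{-k}$. Cutting an enumeration according to the leading bits of its total gives the standard models of [8], [2]. Weighted versions occur in an argument of Bauwens reported in [3, Section 2.4] and in Levin's paper [9]. Bédard [10] uses selected bits of $\Omega$ to prescribe the shape of a different curve. Finally, Shen [11] obtained nonstochastic strings by using halting information to discard all simple small sets at once. Our construction can be viewed as an iteration of his.

### B. Results

We prove both items of the shape theorem, with the hypotheses and error terms of [1]. The contribution is the proof of the existence statement, Item (ii). The halting programs are split into layers according to the bits of $\Omega$, and each layer is handled once, at the cost of at most half of the remaining candidates for $x$. No choice is ever revised, so there are no replacements to count. Apart from textbook facts about Kolmogorov complexity, the paper is self-contained.

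## II. Preliminaries

### A. Strings and Complexity

Strings are binary and logarithms are to base 2. We write $|p|$ for the length of a string and $|A|$ for the cardinality of a set. Finite sets of strings, and finite families of such sets, are identified with strings through fixed computable bijections.

Plain and prefix Kolmogorov complexity are denoted by $C$ and $K$. We use two standard facts [4]. The first is Kraft's inequality: $\sum 2^{-|p|}\le1$ when $p$ ranges over a prefix-free set. The second is

$$K(A)\le C(A)+O(\log C(A)). \tag{1}$$

### B. Canonical Rate-Distortion Function

**Definition 1.** A *distortion family* $\mathcal A$ is a collection of finite nonempty sets of strings, which we call *balls*. The balls contained in $\{0,1\}^n$ form the subfamily $\mathcal A_n$. The *canonical rate-distortion function* of a string $x$ is

$$g_x(l)=\min\{C(B): x\in B\in\mathcal A,\ |B|\le 2^l\}.$$

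### C. Error Terms

The notation $O(f)$ stands for a quantity of absolute value at most $cf+c$. The constant $c$ may depend on $\mathcal A$ and on the reference machines, but on nothing else. We may therefore assume $n\ge2$.

## III. Distortion Measures

The distortion measure enters only through its family of balls, on which we impose the conditions of [1].

**Property 1.** $\{0,1\}^n\in\mathcal A$ for all $n$.

**Property 2.** The strings in any one ball have equal length.

**Property 3.** $C(\mathcal A_n)=O(\log n)$.

**Property 4.** There is a polynomially bounded $\alpha=\alpha_n\ge1$ such that, for each $A\in\mathcal A_n$ and each integer $c$ with $1\le c\le|A|$, some $\alpha|A|/c$ or fewer balls of cardinality at most $c$ cover $A$.

It is shown in [1] that list distortion, Hamming distortion and Euclidean distortion all qualify. We use Property 4 in the following form, for integers $0\le l\le m$:

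> $(*)$ Every $A\in\mathcal A_n$ with $|A|\le2^m$ is covered by at most $\alpha2^{m-l}$ members of $\mathcal A_n$, each of cardinality at most $2^l$.

Indeed, if $|A|\le2^l$, then $A$ covers itself. Otherwise apply Property 4 with $c=2^l$ and drop the balls that miss $A$. The remaining ones are in $\mathcal A_n$ by Property 2. Applying $(*)$ to $\{0,1\}^n$ shows that $g_x(l)$ is always defined.

## IV. Shapes

From now on $\mathcal A$ has Properties 1 through 4. We begin with the constraints on $g_x$.

**Lemma 1.** *If $|x|=n$, then $g_x(n)=O(\log n)$, and for $0\le l\le m\le n$,*

$$g_x(m)\le g_x(l)\le g_x(m)+m-l+O(\log n).$$

*Proof.* The ball $\{0,1\}^n$ gives the first claim, and $g_x$ is nonincreasing by definition. For the last inequality let $A$ attain $g_x(m)$; by Property 2 it belongs to $\mathcal A_n$. From $A$, $\mathcal A_n$ and $l$, exhaustive search finds a smallest cover of $A$ by members of $\mathcal A_n$ of cardinality at most $2^l$. By $(*)$, a member containing $x$ has an index of $m-l+O(\log n)$ bits in this cover. The descriptions of $\mathcal A_n$ and $l$, and the delimiters, take $O(\log n)$ further bits. ∎

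**Definition 2.** The class $G_n$ consists of the integer-valued functions $g$ on $\{0,\dots,n\}$ with $g(n)=0$ and $g(l-1)-g(l)\in\{0,1\}$ for $1\le l\le n$.

Thus $g(l)$ is nonincreasing, $g(l)+l$ is nondecreasing, and $0\le g(l)\le n$.

**Theorem 1** (Vereshchagin and Vitányi). *Let $\mathcal A$ be a distortion family with Properties 1 through 4.*

*(i) For each string $x$ of length $n$ there is a $g\in G_n$ such that $g_x(l)=g(l)+O(\log n)$ for $0\le l\le n$.*

*(ii) For each $n$ and each $g\in G_n$ there is a string $x$ of length $n$ such that $g_x(l)=g(l)+O(\sqrt{n\log n})$ for $0\le l\le n$.*

**Remark 1.** The difficulty in Item (ii) is that a ball of complexity $k$ must be chosen without knowledge of the sets of higher complexity that $x$ has to avoid. The following observation removes it. Suppose that some programs have total weight $\sum2^{-|p|}\le2^{-k}$, and that each of them prints a set of cardinality at most $2^{k-|p|-1}|S|$. Then these sets together cover at most half of $S$, whatever they turn out to be. So it is safe to commit to $S$ before seeing them.

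## Appendix

### A. The Halting Probability

Fix the optimal prefix machine that defines $K$. A *program* will mean an input on which this machine halts, and $A_p$ is the finite set printed by the program $p$. The *weight* of $p$ is $2^{-|p|}$. The total weight of all programs is $\Omega$, and $0<\Omega\le1$ by Kraft's inequality. Write $\Omega=0.\omega_1\omega_2\ldots$, using the binary expansion with infinitely many ones.

**Lemma 2** (after Chaitin [7]). *There are finite sets of programs $\varnothing=P_0\subseteq P_1\subseteq\cdots$ such that for every $k$:*

*(a) the programs outside $P_k$ have total weight at most $2^{-k}$, so each of them has length at least $k$;*

*(b) a fixed algorithm computes the lists $P_0,\dots,P_k$ from $\omega_1\ldots\omega_k$.*

*Proof.* Put $\Omega_k=0.\omega_1\ldots\omega_k$, so that $\Omega_0=0$ and $\Omega_k<\Omega\le\Omega_k+2^{-k}$. Fix a computable enumeration of all programs without repetition. Let $P_k$ be its shortest initial segment of weight at least $\Omega_k$. This segment exists because $\Omega_k<\Omega$, and the remaining programs weigh at most $\Omega-\Omega_k\le2^{-k}$. The bits $\omega_1\ldots\omega_k$ determine $\Omega_0\le\dots\le\Omega_k$, and hence where each of the segments $P_0,\dots,P_k$ ends. ∎

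### B. Proof of the Theorem

*Proof of Item (i).* Define $g(n)=0$ and $g(l-1)=\min\{g(l)+1,\ g_x(l-1)\}$. Then $g\le g_x$ everywhere. Hence $g_x(l-1)\ge g_x(l)\ge g(l)$, which shows that $g\in G_n$.

Given $l$, take the least $m\ge l$ such that $g(m)=g_x(m)$ or $m=n$. Then $g(l)=g(m)+m-l$, and in both cases $g_x(m)\le g(m)+O(\log n)$. Lemma 1 now gives $g_x(l)\le g(l)+O(\log n)$. ∎

*Proof of Item (ii).* Put $s=\lceil\sqrt{n\log n}\,\rceil$ and $N=\lceil n/s\rceil$. For $0\le i\le N$ let

$$l_i=\max\{n-is,\,0\},\qquad k_i=g(l_i).$$

Thus $n=l_0>\dots>l_N=0$ and $0=k_0\le\dots\le k_N=g(0)$. Both $N\log n$ and $N\log(2\alpha)$ are $O(\sqrt{n\log n})$.

**Construction.** We define balls $B_i\in\mathcal A_n$ with $|B_i|\le2^{l_i}$, and sets of candidates $S_i\subseteq B_i$. Start with $S_0=B_0=\{0,1\}^n$. For $i=0,\dots,N-1$ perform two steps.

**Step 1.** Obtain $T_i$ from $S_i$ by deleting the elements of every set $A_p$ such that

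$$p\in P_{k_{i+1}}\setminus P_{k_i}\quad\text{and}\quad |A_p|\le2^{k_i-|p|-1}|S_i|. \tag{2}$$

**Step 2.** Among the members of $\mathcal A_n$ of cardinality at most $2^{l_{i+1}}$, let $B_{i+1}$ be the first one that has the largest intersection with $T_i$. Set $S_{i+1}=T_i\cap B_{i+1}$.

**Some candidate survives.** By Lemma 2(a), the number of strings deleted in Step 1 is at most

$$2^{k_i-1}|S_i|\sum_{p\notin P_{k_i}}2^{-|p|}\le\frac{|S_i|}2 .$$

By $(*)$, the ball $B_i\supseteq T_i$ is covered by at most $\alpha2^{l_i-l_{i+1}}$ of the balls considered in Step 2. Therefore $|S_{i+1}|\ge|S_i|\,2^{l_{i+1}-l_i}/(2\alpha)$, and by induction

$$|S_i|\ge2^{l_i}(2\alpha)^{-i}. \tag{3}$$

In particular $S_N$ is nonempty. Let $x\in S_N$. Then $x$ lies in every $B_i$ and in every $T_i$.

**Upper bound.** The construction up to $B_i$ uses only $\mathcal A_n$, the numbers $l_0,k_0,\dots,l_i,k_i$, and the lists $P_{k_0},\dots,P_{k_i}$. By Lemma 2(b), these lists are computable from $k_i$ bits of $\Omega$. By Property 3, everything else has a self-delimiting description of $O(N\log n)$ bits. Hence

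$$C(B_i)\le k_i+O(N\log n).$$

Given $l$, choose $i$ with $l_i\le l\le l_i+s$. Then $k_i\le g(l)+s$, and so

$$g_x(l)\le C(B_i)\le g(l)+s+O(N\log n). \tag{4}$$

**Lower bound.** Let $0\le l\le n$, let $A$ be any finite set with $x\in A$ and $|A|\le2^l$, and let $p$ be a shortest program for $A$. We claim that

$$K(A)=|p|\ge g(l)-N\log(2\alpha). \tag{5}$$

We may assume $|p|<g(l)$. Since $g(l)\le k_N$, Lemma 2(a) gives $p\in P_{k_N}$. As $P_{k_0}$ is empty, $p\in P_{k_{i+1}}\setminus P_{k_i}$ for some $i<N$. By Lemma 2(a) again,

$$g(l_i)=k_i\le|p|<g(l).$$

Hence $l<l_i$, and therefore $g(l)+l\le k_i+l_i$.

The element $x$ of $A_p$ was not deleted from $S_i$, so the inequality in (2) fails for $p$. Using (3) and $i<N$, we obtain

$$2^l\ \ge\ |A_p|\ >\ 2^{k_i-|p|-1}|S_i|\ \ge\ 2^{k_i+l_i-|p|}(2\alpha)^{-N}\ \ge\ 2^{g(l)+l-|p|}(2\alpha)^{-N}.$$

Taking logarithms proves (5).

Now let $A$ attain $g_x(l)$. Either $C(A)>n\ge g(l)$, or $C(A)\ge K(A)-O(\log n)$ by (1). In both cases

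$$g_x(l)\ge g(l)-N\log(2\alpha)-O(\log n). \tag{6}$$

The error terms in (4) and (6) are $O(\sqrt{n\log n})$, which completes the proof. ∎

**Remark 2.** The proof also yields the two extensions found in [3], [4]. First, (5) holds for all finite sets and not only for balls. So the same $x$ realizes $g$ when arbitrary finite sets are admitted.

Second, for Item (ii) it is enough that $\mathcal A$ be computably enumerable, in place of Property 3. Take $\alpha$ to be an integer and include it among the parameters. In Step 2, choose the first enumerated ball of cardinality at most $2^{l_{i+1}}$ that contains at least $|T_i|\,2^{l_{i+1}-l_i}/\alpha$ elements of $T_i$. Such a ball exists by $(*)$, and the rest of the proof is unchanged.
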